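\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\App}{{\rm App}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Entropy Numbers and Monte Carlo Approximation\\ of Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error of deterministic algorithms for a linear operator is tied to metric entropy. It tends to zero only for compact operators, and it dominates the entropy numbers in the sense of Carl's inequality. We establish the counterparts of both facts for Monte Carlo methods based on $n$ arbitrary linear functionals. Carl's inequality holds for non-adaptive methods, and it can be reversed if the target space is $L_q$, $1\le q\le 2$. For adaptive methods we prove an entropy bound which is exponential in $n$, and this growth is best possible. Hence only compact operators can be approximated by Monte Carlo methods, which was known so far for non-adaptive ones. As applications we find the order of the non-adaptive Monte Carlo error of $\ell_p^m\to\ell_q^m$ in the open case $1\le p<2$, $p<q<\infty$, and of all compact embeddings $S^t_{p_1,p_1}B((0,1)^d)\to L_{p_2}((0,1)^d)$ with $1<p_1\le2$, $1<p_2<\infty$. We also compare these orders with Gelfand numbers and with adaptive methods.
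\end{abstract}

\section{Introduction}\label{intro}

How much can be gained by randomization is one of the basic questions of information-based complexity. We start with the setting, see \cite{He,NoWo}. Let $X,Y$ be real Banach spaces and $T\in\mathcal L(X,Y)$. For $f$ in the closed unit ball $B_X$ we want to approximate $Tf$ from the data
\[
y_u=L_u(f),\qquad L_u\in\Lambda^{\rm all}=X',\qquad u=1,\dots,n .
\]
A deterministic algorithm returns $A(f)=\varphi(y_1,\dots,y_n)$ with some $\varphi:\re^n\to Y$. It is called non-adaptive if the functionals are fixed in advance, and adaptive if $L_u$ may depend on $y_1,\dots,y_{u-1}$. A Monte Carlo method is a family $(A^\omega)$ of such algorithms, indexed by a probability space. Its error is
\[
\sup_{f\in B_X}\E\,\|Tf-A^\omega(f)\|.
\]
We make the usual measurability assumptions. On every finite-dimensional subspace of $X$ the map $(\omega,f)\mapsto A^\omega(f)$ is strongly measurable, and for fixed $\omega$ both $\varphi$ and the restrictions of the $L_u$ are Borel functions of the data. By $r_n(T)$ and $r_n^{\ad}(T)$ we denote the infimum of the errors of all non-adaptive, respectively adaptive, Monte Carlo methods with fewer than $n$ functionals.

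The corresponding deterministic errors are equivalent to the Gelfand numbers $c_n(T)$. These tend to zero exactly if $T$ is compact, and Carl's inequality \cite{Ca} bounds them from below by entropy numbers. For Monte Carlo methods the standard lower bounds come from Gaussian measures, see Heinrich \cite{He}. Kunsch \cite{Ku} gave them the form
\begin{equation}\label{bern}
r^{\ad}_{n+1}(T)\ge c\,b_{2n}(T),\qquad
b_n(T):=\sup_{\dim E=n}\ \inf_{f\in E,\ \|f\|=1}\|Tf\|,
\end{equation}
with an absolute constant $c>0$. However, the Bernstein numbers $b_n$ do not detect compactness. For the embedding $\ell_1\to\ell_2$, for instance, they tend to zero. This leads to two problems.

\begin{enumerate}
\item[(A)] Can a non-compact operator be approximated by Monte Carlo methods? Kunsch, Novak and Wnuk \cite{KNW} excluded this for non-adaptive methods. Their argument leaves open the case of adaptive methods, which are known to be much stronger \cite{IPW,KW1,KW2}.
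\item[(B)] Does Carl's inequality hold for $r_n$? In particular, what is the order of $r_n$ for the embeddings $\ell_p^m\to\ell_q^m$? Recently Kunsch and Wnuk \cite{KW3} obtained sharp bounds for $2\le p<q\le\infty$. For $p<2$ the best lower bounds we know of are \eqref{bern}, which does not improve as $m$ grows, and the result of \cite{KNW} that the error stays above a constant if $n\le c\sqrt{\log m}$.
\end{enumerate}

In this paper we solve (A), prove Carl's inequality for $r_n$ and determine the order in (B) for all $p<2$, $p<q<\infty$. Our argument resembles in outline the decomposition method in the form used by Nguyen \cite{Ng} for Gelfand numbers of mixed Besov spaces. There the problem is split into dyadic blocks, each block is settled by a finite-dimensional estimate, and the functionals are distributed geometrically over the blocks. For a general operator we sum over the dyadic levels of accuracy, and the main work lies in the estimate for a single level. Afterwards we apply the decomposition method to the embeddings studied in \cite{Ng}.

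Section \ref{sec-main} contains the results and their discussion. In Section \ref{besov} we collect the facts on function spaces which enter the application. All proofs are given in Section \ref{proof}.

\medskip\noindent
{\bf Notation:} We write $\N_0=\N\cup\{0\}$, $a_+=\max(a,0)$ and $|\bar\nu|_1=\nu_1+\dots+\nu_d$. The natural logarithm is denoted by $\log$. The relation $A\lesssim B$ stands for $A\le cB$ with a constant depending only on fixed parameters such as $p,q,t,d$, and $A\asymp B$ for the two-sided estimate. By $id^m_{p,q}$ we mean the identity $\ell_p^m\to\ell_q^m$. For $x\in\re^m$ the vector $x_S$ agrees with $x$ on the index set $S$ and vanishes elsewhere.

\section{The main results}\label{sec-main}

The entropy number $e_n(T)$ is the infimum of all $\varepsilon>0$ such that $2^{n-1}$ balls of radius $\varepsilon$ cover $T(B_X)$. We shall also work with
\[
H(T,\varepsilon):=\sup\big\{\log M:\ f_1,\dots,f_M\in B_X,\ \|Tf_i-Tf_j\|>\varepsilon\text{ for }i\ne j\big\}.
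\]
A maximal separated family is a net. Thus $H(T,\varepsilon)\le(n-1)\log2$ implies $e_n(T)\le\varepsilon$. The following properties of $r_n$, and likewise of $r_n^\ad$, are immediate from the definition:
\begin{enumerate}
\item[(a)] $\|T\|=r_1(T)\ge r_2(T)\ge\dots$, and $r_n(T)=0$ if ${\rm rank}\,T<n$;
\item[(b)] $r_{n+m-1}(S+T)\le r_n(S)+r_m(T)$;
\item[(c)] $r_n(BTA)\le\|B\|\,r_n(T)\,\|A\|$.
\end{enumerate}

We begin with non-adaptive methods.

\begin{theorem}\label{carl}
Let $T\in\mathcal L(X,Y)$ and $n\in\N$.
\begin{enumerate}
\item[\rm (i)] If $\varepsilon>48\,r_n(T)$, then $H(T,\varepsilon)\le H(T,2\varepsilon)+6n$.
\item[\rm (ii)] For every $\alpha>0$ there is a constant $C_\alpha$, depending only on $\alpha$, such that
\[
\max_{k\le n}k^\alpha e_k(T)\le C_\alpha\max_{k\le n}k^\alpha r_k(T).
\]
\item[\rm (iii)] If $Y$ is an $L_q$-space with $1\le q\le2$, then $r_{13n}(T)\le C_q\,e_n(T)$.
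\end{enumerate}
\end{theorem}

\begin{remark}\rm
(i) For operators into $L_q$, $1\le q\le 2$, the sequences $r_n(T)$ and $e_n(T)$ therefore have the same polynomial rate of decay, whatever the space $X$ is.\\
(ii) The hard input in the proof of part (i) is a geometric superposition of random codewords. This idea is due to Do Ba, Indyk, Price and Woodruff \cite{DIPW}. They combined it with rounding and communication complexity to prove that randomized $\ell_1/\ell_1$ recovery of $k$-sparse approximations in $\re^m$ needs order $k\log(m/k)$ measurements. We use instead an entropy identity which is familiar from self-similar measures, cf.\ \cite{FH}, and which involves neither the dimension nor the norms. Part (iii) is an application of Indyk's stable projections \cite{In}.
\end{remark}

The next theorem answers problem (A).

\begin{theorem}\label{adapt}
Let $T\in\mathcal L(X,Y)$ and $n\in\N$. If $\varepsilon>48\,r^\ad_n(T)$, then
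\[
H(T,\varepsilon)\le H(T,2\varepsilon)+2^{10n}.
\]
Moreover, $\lim_{n\to\infty}r_n^\ad(T)=0$ if and only if $T$ is compact.
\end{theorem}

\begin{remark}\label{rem-ad}\rm
(i) Building on Indyk, Price and Woodruff \cite{IPW}, Kunsch and Wnuk \cite{KW1,KW2} proved for $1\le p\le2$, $p<q<\infty$ and $m\ge16n$ that
\begin{equation}\label{kw}
r_n^\ad(id^m_{p,q})\lesssim\Big(\frac{\log\log(m/n)}{n}\Big)^{\frac1p-\frac1q}.
\end{equation}
So the exponential growth in Theorem \ref{adapt} cannot be avoided, and Carl's inequality fails for $r_n^\ad$. Conversely, Proposition \ref{prop-ad}, applied to the unit vectors, gives $r_n^\ad(id^m_{1,\infty})\ge1/96$ if $\log m>2^{10n}$.\\
(ii) The closest earlier result is the lower bound of order $\log\log m$ for adaptive $\ell_2/\ell_2$ sparse recovery by Price and Woodruff \cite{PW}. We share with it the principle that each functional multiplies the available information by at most a constant. Their proof hides the signal in white noise. In $\ell_1^m$ or in a general space such noise does not fit into the unit ball. We build the noise from copies of the signal, and then have to show that the algorithm cannot learn to avoid it.
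\end{remark}

Let $n^{\rm det}(\varepsilon)$, $n^{\rm non}(\varepsilon)$ and $n^\ad(\varepsilon)$ be the least number of functionals with which a deterministic, a non-adaptive Monte Carlo and an adaptive Monte Carlo method achieves an error of at most $\varepsilon$.

\begin{corollary}\label{gap}
Let $\|T\|\le1$ and $0<\varepsilon<1$. Then
\[
n^{\rm det}(150\varepsilon)\le\varepsilon^{-18(n^{\rm non}(\varepsilon)+1)}
\qquad\text{and}\qquad
n^{\rm det}(150\varepsilon)\le\varepsilon^{-3\cdot2^{10(n^\ad(\varepsilon)+1)}}.
\]
\end{corollary}

At fixed accuracy, randomization thus saves at most one exponential without adaption and two exponentials with it. Both savings occur for $id^m_{2,\infty}$. Here $n^{\rm det}(1/2)\ge3m/4$ by the classical bound $c_{n+1}\ge\sqrt{1-n/m}$, whereas $n^{\rm non}(\varepsilon)\lesssim\log m$ and $n^\ad(\varepsilon)\lesssim\log\log m$ for fixed $\varepsilon$, see \cite{Ma,KW1}.

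We turn to the finite-dimensional part of problem (B) and put
\[
\Phi(n,m):=\min\Big\{1,\frac{\log(em/n)}{n}\Big\}.
\]

\begin{theorem}\label{finite}
Let $1\le p\le2$ and $1\le n\le m/2$.
\begin{enumerate}
\item[\rm (i)] If $p<q<\infty$, then $r_n(id^m_{p,q})\asymp\Phi(n,m)^{\frac1p-\frac1q}$.
\item[\rm (ii)] For $q=\infty$ we have
\[
\Phi(n,m)^{\frac1p}\lesssim r_n(id^m_{p,\infty})\lesssim\Phi(n,m)^{\frac1p-\frac12}\min\Big\{1,\frac{\log m}{n}\Big\}^{\frac12}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\rm
(i) The threshold $\sqrt{\log m}$ of \cite{KNW} is replaced by the correct one, $\log m$. For $p=1<q\le2$ the order is that of the Gelfand numbers \cite{GG}, so non-adaptive randomization gives no gain. The main point of the theorem is the lower bound. Upper bounds were obtained earlier in \cite[Theorem 4.4]{KW2}, and our truncation step is close to the denoising used there.\\
(ii) The bounds in part (ii) match if $m\ge n^{1+\delta}$ for a fixed $\delta>0$. For smaller $m$ they leave a logarithmic gap, which we have not closed.
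\end{remark}

Now let $\Omega=(0,1)^d$, and let $S^t_{p,p}B(\Omega)$ be the Besov space with dominating mixed smoothness, see Section \ref{besov}.

\begin{theorem}\label{main-besov}
Let $d\ge2$, $1<p_1\le2$, $1<p_2<\infty$ and $t>(\frac1{p_1}-\frac1{p_2})_+$. Then the embedding $\App:S^t_{p_1,p_1}B(\Omega)\to L_{p_2}(\Omega)$ satisfies, for $n\ge3$,
\[
r_n(\App)\asymp e_n(\App)\asymp
\begin{cases}
n^{-t}(\log n)^{(d-1)(t-\frac1{p_1}+\frac12)}&\text{if }\ t>\frac1{p_1}-\frac12,\\[1mm]
n^{-t}(\log\log n)^{t}&\text{if }\ t\le\frac1{p_1}-\frac12 .
\end{cases}
\]
\end{theorem}

\begin{remark}\rm
Monte Carlo approximation in Sobolev spaces of mixed smoothness was studied in \cite{FD,BKN}. For entropy numbers in the first case we refer to Vyb\'iral \cite{Vy}. We are not aware of an earlier determination of their order in the second case. For small smoothness and Besov spaces as targets see Mayer and Ullrich \cite{MU}.
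\end{remark}

\subsubsection*{A comparison with Gelfand numbers}

The orders of $c_n(\App)$ are given in \cite[Theorem 2.1]{Ng}. If $p_1,p_2<2$ and $t>\frac12$, then $c_n\asymp r_n$. Let $p_1<2<p_2$. For $t>1-\frac1{p_2}$ randomization improves the main rate by $\frac12-\frac1{p_2}$. For $t<1-\frac1{p_2}$ the main rate of $c_n$ drops to $\frac{p_1'}2(t-\frac1{p_1}+\frac1{p_2})$, where $p_1'$ is the conjugate exponent, while that of $r_n$ is still $t$. The difference can be arbitrarily close to $1$. By Krieg, Novak and Ullrich \cite{KNU} no linear operator admits a difference larger than $1$.

\subsubsection*{A comparison with adaptive methods}

The factor $\log\log n$ in Theorem \ref{main-besov} is a price for non-adaptivity.

\begin{corollary}\label{cor-ad}
In the second case of Theorem \ref{main-besov} we have
\[
r_n^\ad(\App)\lesssim n^{-t}(\log\log\log n)^t,\qquad n\ge16 .
\]
In particular, $r_n^\ad(\App)/r_n(\App)\to0$.
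\end{corollary}

\section{Besov spaces with dominating mixed smoothness}\label{besov}

\subsection{Spaces on $\re^d$ and on the unit cube}

Fix an even $\varphi_0\in C_0^\infty(\re)$ which equals $1$ on $[-1,1]$ and vanishes outside $[-\frac32,\frac32]$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\in\N$, and $\varphi_{\bar\nu}=\varphi_{\nu_1}\otimes\dots\otimes\varphi_{\nu_d}$. For $1<p<\infty$ and $t>0$ the space $S^t_{p,p}B(\re^d)$ consists of the real-valued $f\in L_p(\re^d)$ for which
\[
\|f|S^t_{p,p}B(\re^d)\|:=\Big(\sum_{\bar\nu\in\N_0^d}2^{t|\bar\nu|_1p}\,\|\mathcal F^{-1}[\varphi_{\bar\nu}\mathcal Ff]\,|L_p(\re^d)\|^p\Big)^{1/p}
\]
is finite, $\mathcal F$ being the Fourier transform. The restrictions to $\Omega$, with the quotient norm, form $S^t_{p,p}B(\Omega)$. This space admits a bounded linear extension operator, see \cite[Section 1.2.8]{Tr}.

\subsection{Related sequence spaces}

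Let $\psi_0,\psi_1$ be a sufficiently smooth Daubechies scaling function and wavelet. Put $\psi_{0,m}=\psi_0(\cdot-m)$ and $\psi_{j,m}=\psi_1(2^{j-1}\cdot-m)$ for $j\in\N$, $m\in\zz$. Their tensor products are denoted by $\Psi_{\bar\nu,\bar m}$. Let $\chi_{\bar\nu,\bar m}$ be the indicator function of the rectangle
\[
Q_{\bar\nu,\bar m}=\prod_{i=1}^d2^{-(\nu_i-1)_+}[m_i,m_i+1).
\]
For sequences $\lambda=(\lambda_{\bar\nu,\bar m})$ we define
\[
\|\lambda|b^t_p\|:=\Big(\sum_{\bar\nu,\bar m}2^{|\bar\nu|_1(tp-1)}|\lambda_{\bar\nu,\bar m}|^p\Big)^{1/p},\qquad
\|\lambda|f_q\|:=\Big\|\Big(\sum_{\bar\nu,\bar m}|\lambda_{\bar\nu,\bar m}|^2\chi_{\bar\nu,\bar m}\Big)^{1/2}\Big|L_q(\re^d)\Big\|.
\]
The next lemma is a special case of \cite[Theorem 2.12]{Vy}.

\begin{lemma}\label{wavelet}
Let $1<p,q<\infty$ and $t>0$. The map $\lambda\mapsto\sum\lambda_{\bar\nu,\bar m}\Psi_{\bar\nu,\bar m}$ is an isomorphism of $b^t_p$ onto $S^t_{p,p}B(\re^d)$ and of $f_q$ onto $L_q(\re^d)$.
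\end{lemma}

Let $b^{t,\Omega}_p$ and $f^\Omega_q$ be the subspaces belonging to those indices for which the support of $\Psi_{\bar\nu,\bar m}$ meets $\Omega$. The block $|\bar\nu|_1=\mu$ contains $D_\mu\asymp(\mu+1)^{d-1}2^\mu$ such indices. For $\lambda$ supported in this block, the monotonicity of the $\ell_q$-norms and H\"older's inequality give
\begin{equation}\label{block}
\|\lambda|b^t_p\|=2^{\mu(t-\frac1p)}\|\lambda\|_p,\qquad
\|\lambda|f_q\|\lesssim(\mu+1)^{(d-1)(\frac12-\frac1q)_+}\,2^{-\frac\mu q}\|\lambda\|_q .
\end{equation}

\section{Proofs}\label{proof}

We first treat one level of accuracy, that is, a finite set whose mutual distances are all comparable. This gives the lower bounds. Then we construct algorithms for sequence spaces. In the last subsection the levels and blocks are summed up.

\subsection{Estimates for a single level of accuracy}

Throughout this subsection $M\ge2$, $K\ge4$, and $f_1,\dots,f_M\in B_X$ satisfy
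\begin{equation}\label{sep}
\varepsilon<\|Tf_i-Tf_j\|\le K\varepsilon,\qquad i\ne j.
\end{equation}
We put $g_i=f_i-f_1$ and $X_0={\rm span}\{g_1,\dots,g_M\}$. Note that $\|g_i\|\le2$ and $\|Tg_i\|\le K\varepsilon$.

\begin{lemma}\label{decode}
Let $F$ be a random vector in $X_0$, let $I$ be a random index, and let $\cW$ be an event on which $\|F\|\le3$ and $\|TF-Tg_I\|\le\varepsilon/4$. If $\varepsilon>48\,r_n(T)$, then there are deterministic non-adaptive data $y=(L_1(F),\dots,L_n(F))$ and a Borel function $\hat I$ with
\[
\PP\big(\cW\cap\{\hat I(y)\ne I\}\big)\le1/4 .
\]
If $\varepsilon>48\,r_n^\ad(T)$, the same holds with adaptive data.
\end{lemma}

\begin{proof}
Take a method with error at most $\varepsilon/48$, independent of $(F,I,\cW)$. The method $f\mapsto3A^\omega(f/3)$ is of the same type and has error at most $\varepsilon/16$ on $3B_X$. By Fubini's theorem there is an $\omega$ with
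\[
\E\big[1_\cW\,\|TF-3A^\omega(F/3)\|\big]\le\varepsilon/16 .
\]
By Markov's inequality, the output lies within $\varepsilon/2$ of $Tg_I$ on $\cW$, except on a set of probability at most $1/4$. In view of \eqref{sep} at most one $Tg_i$ is that close to the output. Let $\hat I$ be its index, and $\hat I=1$ if there is none.
\end{proof}

\begin{proposition}\label{prop-non}
If \eqref{sep} holds and $\varepsilon>48\,r_n(T)$, then $\log M\le2n\log(4K+1)$.
\end{proposition}

\begin{proof}
Let $I_0,I_1,\dots$ be independent and uniform on $\{1,\dots,M\}$. We put
\[
\theta=\frac1{4K+1},\qquad F=\sum_{s=0}^\infty\theta^sg_{I_s}.
\]
Then $\|F\|\le3$ and $\|TF-Tg_{I_0}\|\le K\varepsilon\theta/(1-\theta)=\varepsilon/4$. By Lemma \ref{decode} there is a linear map $N:X_0\to\re^n$ such that $I_0$ is recovered from $NF$ with probability at least $3/4$. Let $\mathsf I$ denote mutual information. Fano's inequality \cite[Section 2.10]{CT} yields
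\begin{equation}\label{fano}
\tfrac34\log M-\log2\le\mathsf I(I_0;NF).
\end{equation}
Let $Z$ be an independent standard Gaussian vector in $\re^n$ and
\[
Y_k=\sum_{s<k}\theta^sNg_{I_s}+\theta^kZ,\qquad k\in\N_0 .
\]
The differential entropies $h_k$ of $Y_k$ are finite. They are bounded above, because the second moments of the $Y_k$ are bounded. Hence $\liminf_k(h_k-h_{k-1})\le0$. We have $Y_k=Ng_{I_0}+\theta Y'$, where $Y'$ is independent of $I_0$ and distributed as $Y_{k-1}$. Therefore
\[
\mathsf I(I_0;Y_k)=h_k-h_{k-1}+n\log(1/\theta).
\]
Now $Y_k\to NF$ almost surely, and relative entropy is jointly lower semicontinuous under weak convergence \cite[Lemma 1.4.3]{DE}. It follows that $\mathsf I(I_0;NF)\le n\log(1/\theta)$. Since $\log2\le\frac14\log(1/\theta)$, the claim follows from \eqref{fano}.
\end{proof}

For adaptive methods we need a sampling lemma. Let $V$ be a subspace of $X_0'$. We say that $g\in X_0$ is \emph{$V$-dominated} by $G_1,\dots,G_k\in X_0$ if
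\[
L(g)^2\le\sum_{j=1}^kL(G_j)^2\qquad\text{for all }L\in V.
\]
The leave-one-out argument in the following proof is known from matrix sampling, cf.\ \cite{CLM}.

\begin{lemma}\label{sample}
Let $V$ be fixed with $\dim V\le n$, and let $\sigma\in\N$. Draw $4^\sigma$ vectors independently and uniformly from $\{g_1,\dots,g_M\}$. Let $\pi$ be the fraction of the $g_i$ which are not $V$-dominated by this sample. Then
\[
\PP(\pi>2^{-\sigma})\le2^{-\lfloor2^\sigma/(4n)\rfloor}.
\]
\end{lemma}

\begin{proof}
Given any $G_1,\dots,G_{k+1}$, let $P$ be the orthogonal projection of $\re^{k+1}$ onto $\{(L(G_j))_j:L\in V\}$. Suppose that $G_j$ is not $V$-dominated by the other $k$ vectors. Then some $w$ in the range of $P$ satisfies $w_j^2>\frac12\|w\|_2^2$, so that $P_{jj}>\frac12$. Since ${\rm tr}\,P\le n$, this happens for at most $2n$ indices $j$.

By exchangeability, the expected fraction of the $g_i$ not dominated by a sample of size $k$ is thus at most $2n/(k+1)$. For $k=4n2^\sigma$ this fraction exceeds $2^{-\sigma}$ with probability at most $\frac12$. Our sample contains $\lfloor2^\sigma/(4n)\rfloor$ independent samples of this size, and $\pi$ is not larger than any of their fractions.
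\end{proof}

\begin{proposition}\label{prop-ad}
If \eqref{sep} holds with $K=4$ and $\varepsilon>48\,r^\ad_n(T)$, then $\log M\le2^{10n}$.
\end{proposition}

\begin{proof}
{\it Step 1.} The random input. For $s\in\N_0$ and $1\le j\le4^s$ let $I_{s,j}$ be uniform on $\{1,\dots,M\}$. We call $G_{s,j}=g_{I_{s,j}}$ an atom of generation $s$. Let $\xi_{0,1}=1$, and let $\xi_{s,j}$ be standard normal for $s\ge1$. All these variables are independent. With $\theta=2^{-10}$ we put
\[
F=\sum_{s\ge0}\theta^s\sum_j\xi_{s,j}G_{s,j},\qquad
W=\sum_{s\ge1}\theta^s\sum_j|\xi_{s,j}|,\qquad \cW=\{W\le1/16\}.
\]
Since $\E W\le1/255$, we have $\PP(\cW)\ge7/8$. On $\cW$ we have $\|F\|\le3$ and $\|TF-TG_{0,1}\|\le\varepsilon/4$. Lemma \ref{decode} provides deterministic adaptive data $y_u=L_u(F)$, $u=1,\dots,n$, with
\begin{equation}\label{success}
\PP\big(\cW\cap\{\hat I(y)=I_{0,1}\}\big)\ge5/8 .
\end{equation}
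We may assume that $L_1,\dots,L_n$ are always linearly independent in $X_0'$. To see this, fix a basis of $X_0'$. If $\dim X_0\le n$, we evaluate this basis and replace $n$ by $\dim X_0$. Otherwise, whenever the next functional lies in the span of the earlier ones, its value is already known, and we evaluate the first basis element outside this span instead.

\medskip\noindent
{\it Step 2.} A change of measure. Fix $s\in\N$. We split $F=F_{\le s}+F_{>s}$ according to the generations and use $I_{\le s}$, $I_{>s}$, $\xi_{\le s}$ in the same sense. Given the indices, $F_{>s}$ is a centred Gaussian vector with covariance
\[
\langle L,L'\rangle_s=\sum_{\sigma>s}\theta^{2\sigma}\sum_jL(G_{\sigma,j})L'(G_{\sigma,j}),\qquad L,L'\in X_0'.
\]
Almost surely every $g_i$ occurs in this sum, so it is an inner product. Let $L_1^s,\dots,L_n^s$ be the Gram--Schmidt orthonormalization of $L_1,\dots,L_n$ with respect to it. The functional $L_u^s$ depends only on $I_{>s}$ and $y_1,\dots,y_{u-1}$. For $0\le u\le n$ we define the event
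\[
\cA_u^s=\big\{|L_v^s(F_{\le s})|\le\exp(64^vs)\ \text{ for }1\le v\le u\big\}.
\]
Let $B$ be a measurable set and $E=\{(I_{\le s},I_{>s},y_1,\dots,y_u)\in B\}$. Suppose that for each fixed value of $(I_{>s},y_1,\dots,y_u)$ the section of $B$ has measure at most $\delta$ under the uniform distribution of $I_{\le s}$. We claim that
\begin{equation}\label{change}
\PP(E\cap\cA_u^s)\le\delta\exp(2\cdot64^us).
\end{equation}

Put $z_v=L_v^s(F)$ and $\beta_v=L_v^s(F_{\le s})$. By induction on $v$, the data $y_1,\dots,y_v$ are Borel functions of $I_{>s}$ and $z_1,\dots,z_v$. Now condition on all indices and on $\xi_{\le s}$. Then $L_v^s$ and $\beta_v$ are functions of $z_1,\dots,z_{v-1}$. Since the $L_v^s$ are orthonormal, $z_v-\beta_v=L_v^s(F_{>s})$ is standard normal given $z_1,\dots,z_{v-1}$. So $(z_1,\dots,z_u)$ has the conditional density $\prod_{v\le u}\phi(z_v-\beta_v)$, where $\phi$ is the standard normal density. On $\cA_u^s$ this density is at most $\prod_{v\le u}\phi_v(z_v)$, where
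\[
\phi_v(z)=\sup_{|\beta|\le\exp(64^vs)}\phi(z-\beta),\qquad
\int_\re\phi_v(z)\,dz\le2\exp(64^vs).
\]
Neither this majorant nor the map from $z$ to $y$ depends on $I_{\le s}$ or $\xi_{\le s}$. We integrate first over $I_{\le s}$ and then over $z$, and obtain
\[
\PP(E\cap\cA_u^s)\le\delta\prod_{v=1}^u2\exp(64^vs)\le\delta\exp(2\cdot64^us).
\]

\medskip\noindent
{\it Step 3.} The events $\cA_u^s$ are likely. We show by induction on $u$ that
\begin{equation}\label{induct}
\PP(\cW\setminus\cA_u^s)\le(2^{u+1}-2)\,2^{-s}\qquad\text{for all }s\ge n+4,\quad0\le u\le n.
\end{equation}
For $u=0$ there is nothing to prove. Suppose that \eqref{induct} holds for some $u<n$. Fix $s\ge n+4$ and put $\sigma=8\cdot64^us$. The space $V={\rm span}\{L_1,\dots,L_{u+1}\}$ is determined by $y_1,\dots,y_u$. Call a vector \emph{exposed} if it is not $V$-dominated by the atoms of generation $\sigma$, and let $\pi$ be the fraction of exposed $g_i$. We consider
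\[
E_1=\{\pi>2^{-\sigma}\},\qquad
E_2=\{\pi\le2^{-\sigma}\text{ and some atom of generation at most $s$ is exposed}\}.
\]

To $E_1$ we apply \eqref{change} with $\sigma$ in place of $s$. Since $\sigma\ge\max(40,4n)$, we have $\lfloor2^\sigma/(4n)\rfloor\ge2\sigma^2$. By Lemma \ref{sample} we may take $\delta=4^{-\sigma^2}$. Because of $2\cdot64^u\le\sigma$ this gives
\[
\PP(E_1\cap\cA_u^\sigma)\le(e/4)^{\sigma^2}\le2^{-s}.
\]

To $E_2$ we apply \eqref{change} with $s$ itself. As $\sigma>s$, the set of exposed vectors is determined by $(I_{>s},y_1,\dots,y_u)$. There are fewer than $2^{4s}$ atoms of generation at most $s$. So we may take $\delta=2^{4s-\sigma}$ and find
\[
\PP(E_2\cap\cA_u^s)\le2^{4s-\sigma+3\cdot64^us}\le2^{-s}.
\]

Outside $E_1\cup E_2$ no atom $G$ of generation at most $s$ is exposed. The functional $L=L^s_{u+1}$ belongs to $V$, and therefore
\[
L(G)^2\le\sum_jL(G_{\sigma,j})^2\le\theta^{-2\sigma}\langle L,L\rangle_s=\theta^{-2\sigma}.
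\]
On $\cW\setminus(E_1\cup E_2)$ we conclude that
\[
|L^s_{u+1}(F_{\le s})|\le(1+W)\,\theta^{-\sigma}\le e^{8\sigma}=\exp(64^{u+1}s).
\]
Consequently
\[
\PP(\cW\setminus\cA^s_{u+1})\le\PP(\cW\setminus\cA^s_u)+\PP(\cW\setminus\cA^\sigma_u)+2\cdot2^{-s}\le(2^{u+2}-2)\,2^{-s}.
\]
This proves \eqref{induct}.

\medskip\noindent
{\it Step 4.} Conclusion. Let $s=n+4$ and $E=\{\hat I(y)=I_{0,1}\}$. From \eqref{success} and \eqref{induct} we get $\PP(E\cap\cA_n^s)\ge\frac58-\frac18=\frac12$. On the other hand, \eqref{change} applies with $u=n$ and $\delta=1/M$. Hence
\[
\log M\le\log2+2(n+4)\,64^n\le2^{10n}.\qedhere
\]
\end{proof}

\subsection{Algorithms and embeddings of sequence spaces}

\begin{proposition}\label{stable}
Let $Y$ be an $L_q$-space, $1\le q\le2$. Then $r_{13n}(T)\le C_q\,e_n(T)$ for all $T\in\mathcal L(X,Y)$ and $n\in\N$.
\end{proposition}

\begin{proof}
Let $\varepsilon>e_n(T)$. We cover $T(B_X)$ by at most $2^{n-1}$ balls of radius $\varepsilon$ whose centres $w_i$ are simple functions. Averaging over their common level sets defines a projection $P$ with $\|P\|\le1$ and $Pw_i=w_i$, whose range is isometric to some $\ell_q^D$. On this range let $\lambda$ be the random functional whose coefficients are independent copies of a symmetric $q$-stable variable $\zeta$. Then $\lambda(w)$ is distributed as $\|w\|\zeta$. Moreover, for some $c=c(q)$,
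\[
\PP(|\zeta|>u)\le c/u,\qquad\PP(|\zeta|\le2/u)\le c/u,\qquad u\ge1 .
\]

Put $k=3n$ and take independent copies $\lambda_1,\dots,\lambda_{4k}$ of $\lambda$. Let $\rho(w)$ be the $3k$-th smallest of the numbers $|\lambda_l(w)|$. The method evaluates the $12n$ numbers $\lambda_l(PTf)$ and returns the first centre $\hat w$ which minimizes $\rho(PTf-w_i)$.

Fix $f\in B_X$ and a centre $w_*$ with $\|Tf-w_*\|\le\varepsilon$. Then $\|PTf-w_*\|\le\varepsilon$, and so
\[
\PP\big(\rho(PTf-w_*)>u\varepsilon\big)\le2^{4k}(c/u)^k .
\]
If $\rho(PTf-w_*)\le u\varepsilon$, then also $\rho(PTf-\hat w)\le u\varepsilon$. In this case at least $2k$ indices $l$ satisfy $|\lambda_l(\hat w-w_*)|\le2u\varepsilon$. A fixed centre at distance more than $u^2\varepsilon$ from $w_*$ has this property with probability at most $2^{4k}(c/u)^{2k}$. Summing over the centres we find a constant $C=C(q)$ with
\[
\PP(\|\hat w-w_*\|>u^2\varepsilon)\le(C/u)^k\le(C/u)^3,\qquad u\ge C.
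\]
Integration gives $\E\|\hat w-w_*\|\lesssim\varepsilon$, and the claim follows.
\end{proof}

\begin{proposition}\label{upper}
The upper estimates of Theorem \ref{finite} hold for all $1\le n\le m$, $m\ge2$.
\end{proposition}

\begin{proof}
The asserted bounds change only by a constant factor if $n$ does. So it is enough to reach them with $O(n)$ functionals. Put $\ell=\log(em/n)$. If $\ell>n$, the zero method suffices. Hence we assume $\ell\le n$.

\medskip\noindent
{\it Step 1.} The case $q\le2$. We combine Proposition \ref{stable} with Sch\"utt's estimate $e_n(id^m_{p,q})\lesssim\Phi(n,m)^{1/p-1/q}$, see \cite{Sc}.

\medskip\noindent
{\it Step 2.} The case $2<q<\infty$. Let $\|x\|_p\le1$. Step 1 yields an approximation $\hat x$ such that $w=x-\hat x$ satisfies $\E\|w\|_2\lesssim(\ell/n)^{1/p-1/2}$. For $p=2$ we take $\hat x=0$. In addition we evaluate $\Gamma x$, where $\Gamma$ is an independent $n\times m$ matrix with independent standard normal entries. From these non-adaptive data we compute, as in Math\'e's method \cite{Ma},
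\[
z=n^{-1}\Gamma^\top(\Gamma x-\Gamma\hat x)=n^{-1}\Gamma^\top\Gamma w .
\]
Given $w$, each coordinate of $\eta=z-w$ is the mean of $n$ independent centred variables with subexponential norm $\lesssim\|w\|_2$. Bernstein's inequality \cite[Section 2.8]{Ve} gives
\begin{equation}\label{moment}
(\E_\Gamma|\eta_j|^s)^{1/s}\lesssim\big(\sqrt{s/n}+s/n\big)\|w\|_2,\qquad s\ge2,
\end{equation}
with an absolute constant.

Let $k=\lceil n/\ell\rceil$. Let $S$ and $S_0$ be the positions of the $k$ largest entries in modulus of $z$ and $w$, respectively. The output is $\hat x+z_S$. With $\Delta=\max_{|U|\le k}\|\eta_U\|_q$ we have
\[
\|w_{S_0\setminus S}\|_q\le\|z_{S_0\setminus S}\|_q+\Delta\le\|z_{S\setminus S_0}\|_q+\Delta\le\|w-w_{S_0}\|_q+2\Delta .
\]
Together with Stechkin's inequality this leads to
\[
\|w-z_S\|_q\le2\|w-w_{S_0}\|_q+3\Delta\le2k^{\frac1q-\frac12}\|w\|_2+3\Delta .
\]
We choose $s=q+\log(m/k)$, so that $s\lesssim\ell$. From $\Delta\le k^{1/q-1/s}\|\eta\|_s$ and \eqref{moment} we obtain
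\[
\E_\Gamma\Delta\lesssim k^{\frac1q}(m/k)^{\frac1s}\sqrt{\ell/n}\,\|w\|_2\lesssim(\ell/n)^{\frac12-\frac1q}\|w\|_2 .
\]
It remains to take the expectation over $w$.

\medskip\noindent
{\it Step 3.} The case $q=\infty$. If $\log m>n$, we return $\hat x$. Otherwise we return $\hat x+z$ and use $\|\eta\|_\infty\le\|\eta\|_s$ and \eqref{moment} with $s=2+\log m$.
\end{proof}

For the lower bounds we need a variant of a standard packing lemma.

\begin{lemma}\label{pack}
Let $1\le k\le m$. A family which contains at least half of all $k$-element subsets of $\{1,\dots,m\}$ has a subfamily of at least $\frac12(m/(4k))^{k/2}$ sets, any two of which share fewer than $k/2$ elements.
\end{lemma}

\begin{proof}
A random $k$-element set contains $j$ given points with probability at most $(k/m)^j$. So it shares at least $k/2$ points with a given $k$-element set with probability at most $2^k(k/m)^{k/2}$. Now choose the sets greedily.
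\end{proof}

\subsection{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{carl}.}
{\it Step 1.} Proof of (i). We may assume $H(T,2\varepsilon)<\infty$. Then $T(B_X)$ is covered by $\exp H(T,2\varepsilon)$ closed balls of radius $2\varepsilon$. The members of an $\varepsilon$-separated family whose images lie in one of these balls satisfy \eqref{sep} with $K=4$. By Proposition \ref{prop-non} there are at most $17^{2n}\le e^{6n}$ of them.

\medskip\noindent
{\it Step 2.} Proof of (ii). By homogeneity we may assume $r_k(T)\le k^{-\alpha}$ for all $k\le n$. Then $\|T\|\le1$, and $H(T,\varepsilon)=0$ for $\varepsilon\ge2$. Fix $k\le n$ and put $\varepsilon=49k^{-\alpha}$ and $k_i=\lceil2^{-i/\alpha}k\rceil$, $i\in\N_0$. We have $2^i\varepsilon>48\,r_{k_i}(T)$. If $2^i\varepsilon<2$, then $2^{-i/\alpha}k>1$, and hence $k_i\le2\cdot2^{-i/\alpha}k$. Part (i) gives
\[
H(T,\varepsilon)\le\sum_{i:\ 2^i\varepsilon<2}6k_i\le\frac{12k}{1-2^{-1/\alpha}} .
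\]
So there is an integer $a=a(\alpha)$ with $e_{ak}(T)\le49k^{-\alpha}$ for all $k\le n$. Together with $e_1(T)\le1$ and monotonicity this proves (ii). Part (iii) is Proposition \ref{stable}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{adapt} and Corollary \ref{gap}.}
The inequality in Theorem \ref{adapt} follows from Proposition \ref{prop-ad} as in Step 1 above. Suppose that $r_n^\ad(T)\to0$. Since $H(T,\varepsilon)=0$ for $\varepsilon\ge2\|T\|$, iteration shows that $H(T,\varepsilon)$ is finite for every $\varepsilon>0$. Thus $T$ is compact.

Conversely, let $w_1,\dots,w_M$ be an $\varepsilon$-net of $T(B_X)$, and choose a norming functional for each difference $w_i-w_j$, $i<j$. We evaluate these functionals at $Tf$ and return the first $w_i$ with $|\lambda(Tf-w_i)|\le\varepsilon$ for each of them. A nearest point $w_j$ passes this test, so that $\|w_i-w_j\|\le2\varepsilon$. Therefore
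\begin{equation}\label{det}
n^{\rm det}(3\varepsilon)\le\exp(2H(T,\varepsilon)).
\end{equation}
In particular, $r_n^\ad(T)\to0$ if $T$ is compact.

In the situation of the corollary, at most $\log_2(1/\varepsilon)$ indices $i\in\N_0$ satisfy $2^i\cdot50\varepsilon<2$. Hence
\[
H(T,50\varepsilon)\le\log_2(1/\varepsilon)\,\min\big\{6(n^{\rm non}(\varepsilon)+1),\ 2^{10(n^\ad(\varepsilon)+1)}\big\}.
\]
Now we use \eqref{det} with $50\varepsilon$ in place of $\varepsilon$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{finite}.}
By Proposition \ref{upper} only the estimates from below remain. Let $p<q\le\infty$ and $\ell=\log(m/n)$. If $\ell<160$, we apply \eqref{bern} and $b_{2n}(id^m_{p,q})\ge(2n)^{1/q-1/p}$.

Let $\ell\ge160$ and $k=\lceil20n/\ell\rceil$. For the $M$ sets $S$ given by Lemma \ref{pack} we consider the vectors $k^{-1/p}1_S$. They satisfy \eqref{sep} with $K=4$ and $\varepsilon=\frac12k^{1/q-1/p}$. If $\ell\le20n$, then $4k\le n$ and $\log M\ge10n-\log2$. If $\ell>20n$, then $k=1$ and $\log M\ge10n-2\log2$. In both cases $\log M>6n$. Proposition \ref{prop-non} now implies
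\[
r_n(id^m_{p,q})\ge\varepsilon/48\asymp\Phi(n,m)^{\frac1p-\frac1q}. \eqno\square
\]

\medskip\noindent{\bf Proof of Theorem \ref{main-besov}.}
{\it Step 1.} Estimate from below. Let $Q^*=[\frac14,\frac12)^d$. Fix $\nu_0\ge3$ so large that $\Psi_{\bar\nu,\bar m}$ is supported in $\Omega$ whenever $\min_i\nu_i\ge\nu_0$ and $Q_{\bar\nu,\bar m}\subset Q^*$. For large $\mu$ there are $b\asymp\mu^{d-1}$ such $\bar\nu$ with $|\bar\nu|_1=\mu$. Each of them tiles $Q^*$ by $h=2^{\mu-3d}$ rectangles. For combinations $f=\sum\lambda_{\bar\nu,\bar m}\Psi_{\bar\nu,\bar m}$ of these $bh$ wavelets, Lemma \ref{wavelet} gives
\[
\|f|S^t_{p_1,p_1}B(\Omega)\|\lesssim\|\lambda|b^t_{p_1}\|,\qquad\|f|L_{p_2}(\Omega)\|\asymp\|\lambda|f_{p_2}\| .
\]
For a set $S$ of these indices let $N_S=\sum_S\chi_{\bar\nu,\bar m}$. Mean values will be taken over $Q^*$.

\medskip\noindent
{\it Substep 1.1.} Let $t>\frac1{p_1}-\frac12$. By the Gilbert--Varshamov bound there are $M\ge e^{bh/8}$ vectors in $\{-1,1\}^{bh}$, any two of which differ on a set $S$ of at least $bh/4$ indices. Then $N_S\le b$, and the mean of $N_S$ is at least $b/4$. Hence $\|N_S^{1/2}|L_{p_2}\|\asymp b^{1/2}$. All vectors have $b^t_{p_1}$-norm of order $2^{\mu t}b^{1/p_1}$. After normalization we obtain \eqref{sep} with $K$ independent of $\mu$ and
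\[
\varepsilon\asymp2^{-\mu t}\mu^{(d-1)(\frac12-\frac1{p_1})},\qquad\log M\gtrsim\mu^{d-1}2^\mu .
\]

\noindent
{\it Substep 1.2.} Let $t\le\frac1{p_1}-\frac12$. This forces $p_1,p_2<2$. For a random set $S$ of $h$ indices and $x\in Q^*$ we have $\E N_S(x)=1$ and $\E[N_S(x)(N_S(x)-1)]\le1$. So for at least half of all $S$ the mean of $N_S^2$ is at most $4$. Among these sets Lemma \ref{pack} selects $M\ge\frac12(b/4)^{h/2}$.

If $U$ is the symmetric difference of two selected sets, the mean of $N_U$ lies in $[1,2]$, and the mean of $N_U^2$ is at most $16$. By the Cauchy--Schwarz inequality, $N_U\ge1$ on at least one sixteenth of $Q^*$. Since $p_2<2$, it follows that $\|N_U^{1/2}|L_{p_2}\|\asymp1$. The indicator sequences of the sets have $b^t_{p_1}$-norm of order $2^{\mu t}$. Thus \eqref{sep} holds with $K$ independent of $\mu$ and
\[
\varepsilon\asymp2^{-\mu t},\qquad\log M\gtrsim2^\mu\log\mu .
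\]

In both substeps Proposition \ref{prop-non} gives $r_n(\App)\ge\varepsilon/48$ for $n\le c\log M$ with a small constant $c>0$. For these $n$ we also have $e_n(\App)\ge\varepsilon/2$. By monotonicity we get the asserted lower bounds for all $n$.

\medskip\noindent
{\it Step 2.} Estimate from above. We choose $q\ge p_2$ such that
\[
0<\gamma:=\frac1{p_1}-\frac1q<t .
\]
In the first case we can take $2<q<\infty$. In the second case necessarily $q<2$. By linear extension and Lemma \ref{wavelet}, the operator $\App$ factors through $id^*:b^{t,\Omega}_{p_1}\to f^\Omega_q$. Following \cite{Ng} we write $id^*=\sum_\mu id_\mu$, where $id_\mu$ keeps only the block $|\bar\nu|_1=\mu$. From \eqref{block}, Proposition \ref{upper} and property (a) we get
\begin{equation}\label{blockest}
r_k(id_\mu)\lesssim2^{-\mu(t-\gamma)}(\mu+1)^{(d-1)(\frac12-\frac1q)_+}\Big(\frac{\log(2+D_\mu/k)}{k}\Big)^{\gamma},\qquad k\in\N .
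\end{equation}
Fix $\kappa>0$ with $\kappa\gamma<t-\gamma$. For large $J$ and $k\in\N$ we put $n_\mu=\lceil k2^{-\kappa(\mu-J)}\rceil$, $\mu>J$. Then $\sum_{\mu>J}(n_\mu-1)\lesssim k$ and
\[
\log(2+D_\mu/n_\mu)\lesssim(\mu-J)\log(2+D_J/k).
\]
With $n_\mu$ functionals the bounds \eqref{blockest} decay geometrically in $\mu-J$, up to polynomial factors. Hence property (b) yields an integer $C$ with
\begin{equation}\label{tail}
r_{Ck}\Big(\sum_{\mu>J}id_\mu\Big)\lesssim2^{-J(t-\gamma)}J^{(d-1)(\frac12-\frac1q)_+}\Big(\frac{\log(2+D_J/k)}{k}\Big)^{\gamma}.
\end{equation}

\noindent
{\it Substep 2.1.} Let $t>\frac1{p_1}-\frac12$. The operator $\sum_{\mu\le J}id_\mu$ has rank $D=\sum_{\mu\le J}D_\mu\asymp J^{d-1}2^J$, and we compute it exactly. With $k=D_J$ the right-hand side of \eqref{tail} is of order $2^{-Jt}J^{(d-1)(1/2-1/p_1)}$. Altogether we use $n\asymp J^{d-1}2^J$ functionals.

\medskip\noindent
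{\it Substep 2.2.} Let $t\le\frac1{p_1}-\frac12$ and $k=\lceil2^J\log J\rceil$. The right-hand side of \eqref{tail} is of order $2^{-Jt}$. The blocks $\mu\le J$ are now treated jointly. We have $f_2^\Omega\hookrightarrow f_q^\Omega$, because all rectangles lie in a bounded set, and $f_2^\Omega$ is a weighted $\ell_2$-space. So $\sum_{\mu\le J}id_\mu$ factors through $id^D_{p_1,2}$ and a diagonal operator of norm $\lesssim2^{J(1/p_1-1/2-t)}$. Proposition \ref{upper} gives
\[
r_k\Big(\sum_{\mu\le J}id_\mu\Big)\lesssim2^{J(\frac1{p_1}-\frac12-t)}\Big(\frac{\log J}{k}\Big)^{\frac1{p_1}-\frac12}\lesssim2^{-Jt}.
\]
Altogether we use $n\asymp2^J\log J$ functionals.

In both cases monotonicity gives the upper bound for $r_n(\App)$ for all $n\ge3$. The same bound for $e_n(\App)$ follows from Theorem \ref{carl} (ii) with $\alpha=t+1$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor-ad}.}
By \eqref{kw} and monotonicity in $m$, for $p\le2$, $p<q<\infty$ and all $k,m\in\N$ we have
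\[
r_k^\ad(id^m_{p,q})\lesssim\big(k^{-1}\log\log(16+m/k)\big)^{\frac1p-\frac1q}.
\]
So \eqref{blockest} and \eqref{tail} hold for adaptive methods with $\log\log(16+\cdot)$ in place of $\log(2+\cdot)$. Substep 2.2 then gives an error $\lesssim2^{-Jt}$ already for $k=\lceil2^J\log\log J\rceil$, that is, with $n\asymp2^J\log\log J$ functionals. \qed

\end{document}
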